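\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\def\pa{\partial}
\def\mc{\mathcal}
\def\da{\dagger}
\def\la{\langle}
\def\ra{\rangle}
\def\sS{\mathsf{S}}

\title{Quantum Thirring Model with Jump Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quantum massive Thirring model with a transmitting point defect that has finitely many internal states, for any number of particles over the Bethe reference state. A modified momentum is conserved if and only if the defect operators obey the quadratic relations of a quantum loop algebra, and this single conservation law implies integrability. The Hamiltonian is then essentially self-adjoint, a unitary B\"acklund operator maps it to the Hamiltonian without defect, transmission factorizes, and there is a one-parameter family of commuting conserved operators. The jump defect of Aguirre, Gomes, Ymai and Zimerman is the classical limit of the only two-state solution.
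\end{abstract}

\section{Introduction}

Several integrable field theories in two dimensions can be cut at a point and glued back by a B\"acklund transformation frozen there. Such a jump defect breaks translation invariance, but a modified momentum survives \cite{BCZ}, and its conservation is commonly read as a sign of integrability. For the Grassmannian Thirring model the defect was constructed by Aguirre, Gomes, Ymai and Zimerman \cite{AGYZ}, who found its modified momentum and energy. The defect matrix \cite{AGYZ2} and an infinite sequence of modified charges \cite{Ag} followed. These results are classical, and the involution of the charges was left open in \cite{Ag}. For the nonlinear Schr\"odinger and sine-Gordon models, involution has been studied by $r$-matrix methods \cite{AD,CK}.

Quantum defects have mostly been described by transmission matrices, obtained from the bootstrap \cite{KL,CZ} or from spin chains \cite{DK}, where integrability is an input. Closest to the present work is the commutation condition of Runkel \cite{Ru,ARW}, which B\"ucher and Runkel related to the quantum loop algebra of $sl_2$ in the sine-Gordon case \cite{BR}. It is a sufficient condition for a defect to be translation invariant, order by order in conformal perturbation theory and assuming that the operators involved exist.

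Here we start from a continuum Hamiltonian with arbitrary defect couplings and prove, without perturbation theory, that momentum conservation implies integrability. Theorem \ref{T1} gives necessary and sufficient conditions for momentum conservation, and a unitary equivalence with the model without defect. Section \ref{sec:ex} solves these conditions, which yields the quantization of the defect of \cite{AGYZ} and defects with arbitrarily many states. Theorems \ref{T2} and \ref{T3} give exact wave functions and commuting conserved operators for all momentum conserving defects.

We work in the Fock representation used for the Bethe ansatz \cite{BT,Ko}, with any finite number of particles. The filling of the Dirac sea is not considered.

\section{Hamiltonian Approach}

With the conventions of \cite{AGYZ}, the bulk Hamiltonian is
\begin{equation}
H^0=\int dx\,\Big[i\psi_1^\da\pa_x\psi_1-i\psi_2^\da\pa_x\psi_2+m(\psi_1^\da\psi_2+\psi_2^\da\psi_1)+g\,\psi_1^\da\psi_2^\da\psi_2\psi_1\Big],\qquad m>0 .
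\end{equation}
It acts in the space $\mc F_N$ of antisymmetric square integrable functions $\Phi(x_1,\dots,x_N)\in(\mathbb C^2)^{\otimes N}$. The operator $\psi_\alpha(x)$ sets the first position to $x$ and the first spinor index to $\alpha$, and multiplies by $\sqrt N$. Away from coinciding points, $H^0=i(K_1^0+K_2^0)$ and the momentum is $P^0=i(K_2^0-K_1^0)$, where
\begin{equation}
K_1^0=\sum_j\big(\pi_1^{(j)}\pa_j-\mu\,\sigma_x^{(j)}\big),\qquad
K_2^0=\sum_j\big(-\pi_2^{(j)}\pa_j-\mu\,\sigma_x^{(j)}\big),\qquad \mu=\frac{im}{2}.
\end{equation}
Here $\pi_\alpha$ projects on the component $\alpha$ and $\sigma_x$ exchanges the two components. The contact interaction is the \emph{crossing condition}
\begin{equation}\label{cross}
J(x)\Phi=0,\qquad J(x)=\psi_2(x+0)\psi_1(x)-q\,\psi_2(x-0)\psi_1(x),\qquad q=e^{-i\gamma}.
\end{equation}
Smoothing the delta function gives $\gamma=g/2$. We take $\gamma$ as the coupling and assume $0<|\gamma|<\pi$.

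Let $\mc D^0$ consist of the compactly supported functions which obey (\ref{cross}) and are smooth up to the boundary for each ordering of the $x_j$. Let $\Gamma$ multiply by one factor $q$ for each pair in which a particle of type 2 lies to the right of one of type 1. Then $\Gamma C_c^\infty\subset\mc D^0$, and $\Gamma^{-1}H^0\Gamma$ is the free massless Hamiltonian plus a bounded term. Hence the symmetric operators $H^0$ and $P^0$ are essentially self-adjoint on $\mc D^0$, and $H^0$ commutes with the translations $U^0(s)=e^{-isP^0}$.

A \emph{defect} at $x=0$ consists of the following data.
\begin{itemize}
\item A finite dimensional Hilbert space $V=\bigoplus_{n\ge0}V_n$, graded by an occupation number $n$, with $V_0=\mathbb C|0\ra$.
\item Unitary operators $S_1,S_2$ and a hermitian operator $h$ which preserve $n$, with $h|0\ra=0$.
\item Operators $L_1,L_2$ which lower $n$ by one.
\end{itemize}
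We assume throughout that every excited state can radiate:
\begin{equation}\label{rad}
\text{no eigenvector of $h$ with $n\geq1$ is annihilated by both $L_1$ and $L_2$.}
\end{equation}

A state in the sector $\mc H_N=\bigoplus_r\mc F_r\otimes V_{N-r}$ has components $\Psi_r$ with $r$ particles in the bulk. We identify $\mc F_N$ with the \emph{top component} $r=N$. An operator on $V$ of odd degree acts on $\Psi_r$ with the extra sign $(-1)^r$, so that it anticommutes with the fields. Writing $\psi_\alpha^\pm=\psi_\alpha(\pm0)$, the incoming fields are $u_1=\psi_1^+$ and $u_2=\psi_2^-$. The \emph{jump conditions} are
\begin{equation}\label{jump}
C_1\Psi=C_2\Psi=0,\qquad C_1=\psi_1^--S_1u_1-L_1,\qquad C_2=\psi_2^+-S_2u_2-L_2 .
\end{equation}
Conditions of this form are known from quantum stochastic evolutions \cite{HP} and as interior-boundary conditions \cite{STT}.

A candidate for the defect momentum is a hermitian operator $p$ on $V$ which preserves $n$, with $p|0\ra=0$. We put
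\begin{equation}
h_1=\tfrac12(h-p),\qquad h_2=\tfrac12(h+p),\qquad G_\alpha=-ih_\alpha-\tfrac12L_\alpha^\da L_\alpha,\qquad B_\alpha=L_\alpha^\da S_\alpha ,
\end{equation}
and define the modified energy and momentum by
\begin{equation}\label{HP}
H=i(K_1+K_2),\qquad P=i(K_2-K_1),\qquad K_\alpha=K_\alpha^0+G_\alpha-B_\alpha u_\alpha .
\end{equation}
Notice that $H$ does not depend on $p$. The domain $\mc D$ consists of the compactly supported states which obey (\ref{cross}) and (\ref{jump}) and are smooth up to the boundary for each ordering of $0,x_1,\dots,x_r$. On $\mc D$, integration by parts gives
\begin{equation}\label{green}
2\,{\rm Re}\la\Psi,K_2\Psi\ra=\|\psi_2^+\Psi\|^2-\|u_2\Psi\|^2-\|L_2\Psi\|^2-2\,{\rm Re}\la L_2\Psi,S_2u_2\Psi\ra=0 .
\end{equation}
The planes $x_j=x_l$ do not contribute. For equal types the derivative is tangent to them, and for different types $|q|=1$. The reflection $x\to-x$, $1\leftrightarrow2$ turns each formula of this section into a \emph{mirror} formula. In particular (\ref{green}) holds for $K_1$, so that $H$ and $P$ are symmetric.

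We now derive three identities for piecewise smooth states satisfying (\ref{jump}). In a product of fields the rightmost limit is taken first. Thus $\psi_\alpha^+$ anticommutes with $\psi_\beta^-$, whereas two limits from the same side need not anticommute. In this notation
\begin{equation}
J_1\equiv J(+0)=\psi_2^+u_1+q\,u_1\psi_2^+,\qquad J_2\equiv-J(-0)=\psi_1^-u_2+q\,u_2\psi_1^- .
\end{equation}
Using (\ref{jump}) on the rightmost factor, and omitting $\Psi$, we have
\begin{equation}\label{aux}
\psi_2^+u_1=J_1-qS_2u_1u_2+qL_2u_1,\qquad
\psi_2^+\psi_1^-=S_1\psi_2^+u_1-L_1(S_2u_2+L_2).
\end{equation}
Adding the mirror formula and using $\{\psi_2^+,\psi_1^-\}=0$, we obtain the first identity,
\begin{equation}\label{I}
S_1J_1+S_2J_2=q[S_1,S_2]u_1u_2+(L_2S_1-qS_1L_2)u_1+(L_1S_2-qS_2L_1)u_2+\{L_1,L_2\}.
\end{equation}
Next, $[\psi_2(x),K_1^0]=-\mu\psi_1(x)$. The three terms of $C_2K_1$ are therefore
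\begin{gather*}
C_2K_1^0=-\mu(u_1-S_2\psi_1^-),\qquad C_2G_1=[G_1,S_2]u_2+[G_1,L_2],\\
-C_2B_1u_1=B_1\psi_2^+u_1+S_2B_1u_1u_2+L_2B_1u_1,
\end{gather*}
and by (\ref{jump}) and (\ref{aux}) their sum is
\begin{align}
C_2K_1-B_1J_1={}&(S_2B_1-qB_1S_2)u_1u_2+\big(L_2B_1+qB_1L_2-\mu(1-S_2S_1)\big)u_1\nonumber\\
&+[G_1,S_2]u_2+[G_1,L_2]+\mu S_2L_1 .\label{II}
\end{align}
Finally $[K_1^0,K_2^0]=0$, $[K_1^0,-B_2u_2]=-\mu B_2\psi_1^-$ and $[-B_1u_1,K_2^0]=\mu B_1\psi_2^+$, which gives
\begin{align}
[K_1,K_2]={}&-\{B_1,B_2\}u_1u_2+\big([G_2,B_1]-\mu B_2S_1\big)u_1-\big([G_1,B_2]-\mu B_1S_2\big)u_2\nonumber\\
&+[G_1,G_2]-\mu(B_2L_1-B_1L_2).\label{III}
\end{align}

\section{B\"acklund Transformation}\label{sec:B}

The translations generated by $P$ can be constructed for any defect and any $p$. Put
\begin{equation}
R_1=S_1^\da,\quad R_2=S_2,\quad \Lambda_1=-S_1^\da L_1,\quad\Lambda_2=L_2,\quad A=-ip-\tfrac12\sum_\alpha L_\alpha^\da L_\alpha .
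\end{equation}
The equation $\pa_s\Psi=(K_2-K_1)\Psi$ and the conditions (\ref{jump}) then read
\begin{equation}\label{flow}
\Big(\pa_s+\sum_j\pa_j\Big)\Psi=\Big(A-\sum_\alpha\Lambda_\alpha^\da R_\alpha\psi_\alpha^-\Big)\Psi,\qquad
\psi_\alpha^+\Psi=(R_\alpha\psi_\alpha^-+\Lambda_\alpha)\Psi .
\end{equation}
A \emph{flow} is a solution of (\ref{flow}), with compact support in $x$, which is continuous along the characteristics as long as no $x_j$ vanishes. We require it to be smooth up to the boundary for each ordering of $-s$, the $x_j-s$ and finitely many constants. The crossing condition is not imposed.

The part of $\Psi$ with $r_-$ particles on the left and $r_+$ on the right has its source in the part $(r_-+1,r_+)$. Its boundary values come from the parts $(r_-+1,r_+-1)$ and $(r_-,r_+-1)$. So (\ref{flow}) is triangular in $r_+-r_-$, and finitely many integrations along characteristics give a unique flow for increasing $s$ from any piecewise smooth data. The same holds for decreasing $s$, because the operator on the right of the first equation equals $-A^\da-\sum_\alpha\Lambda_\alpha^\da\psi_\alpha^+$.

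As in (\ref{green}), the norm of a flow is constant, so the flows define a unitary group $U(s)$ on $\mc H_N$. The polarized computation gives $\pa_s\la\Psi',\Psi(s)\ra=\la iP\Psi',\Psi(s)\ra$ for $\Psi'\in\mc D$. Hence the generator of $U(s)$ extends $P$.

If $\Psi(s)$ is a flow and $c$ is a constant, it follows directly from (\ref{flow}) that
\begin{equation}\label{spect}
\psi_\alpha(s+c)\Psi(s)\quad\text{and}\quad J(s+c)\Psi(s)\quad\text{are flows for $s<-c$ and for $s>-c$.}
\end{equation}

For piecewise smooth $\Phi\in\mc F_N$ with compact support, $U^0(s)\Phi$ is a flow when $|s|$ is large. We can therefore define isometries from $\mc F_N$ to $\mc H_N$ by
\begin{equation}\label{Om}
\Omega_\pm=\lim_{s\to\pm\infty}U(-s)U^0(s),\qquad U(s)\Omega_\pm=\Omega_\pm U^0(s).
\end{equation}
They act as the identity on functions with all particles in $\pm x>0$. By (\ref{spect}),
\begin{equation}\label{left}
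\psi_\alpha(x)\,\Omega_-=\Omega_-\,\psi_\alpha(x)\qquad(x<0).
\end{equation}
Thus $\Omega_-$ brings the defect in from $+\infty$ and changes the fields on the half line that it has swept. It is a quantum B\"acklund transformation on that half line. If $\Phi$ is singular only at $x_j=x_l$, the flow $U(s)\Omega_\pm\Phi$ is singular only at $x_j=x_l$ and $x_j=0$, since its starting point can be moved arbitrarily far away.

We call $A$ \emph{stable} if its eigenvalues on $V_n$ have negative real part for all $n\ge1$. Since $A+A^\da=-\sum L_\alpha^\da L_\alpha$, stability fails exactly when an eigenvector of $p$ with $n\geq1$ is annihilated by $L_1$ and $L_2$.

Suppose that $A$ is stable. By (\ref{spect}), any flow has no particles on the left after some $s_0$. Integrating (\ref{flow}) then gives, for $r<N$ and some $C,\epsilon>0$,
\begin{equation}\label{decay}
\|\Psi_r(s)\|^2\le Ce^{-\epsilon(s-s_0)}\|\Psi_r(s_0)\|^2+C\int_{s_0}^se^{-\epsilon(s-s')}\|\Psi_{r-1}(s')\|^2ds' ,
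\end{equation}
with $\Psi_{-1}=0$. By induction, all components except the top one tend to zero as $s\to\infty$. The top component is supported on the right, so it lies in the range of $\Omega_+$. This range is closed and invariant under $U(s)$, so it contains $\Psi(0)$. The same argument with $A^\da$ applies to $\Omega_-$. We conclude that \emph{$\Omega_\pm$ are unitary when $A$ is stable.}

\section{Conserved Momentum and Energy}\label{sec:P}

We say that the modified momentum is \emph{conserved} if, in every $\mc H_N$, some self-adjoint extension of $H$ commutes with $U(s)$. Let (R) be the system of equations which says that the coefficients of $u_1u_2$, $u_1$, $u_2$ and $1$ vanish on the right of (\ref{I}), (\ref{II}), (\ref{III}) and the mirror of (\ref{II}). We first show that (R) is equivalent to
\begin{gather}
S_\alpha=s_\alpha q^n,\qquad \{L_1,L_2\}=0,\qquad \{L_2,L_1^\da\}=\frac{im}{2}\,(S_1^\da-S_2),\label{alg}\\
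h_\alpha=-\frac{\cos\gamma\;L_\alpha^\da L_\alpha+L_\alpha L_\alpha^\da}{2\sin\gamma}+{\rm const},\label{h}
\end{gather}
where $s_1,s_2$ are phases and the constants are fixed by $h_\alpha|0\ra=0$. We then show that (R) is equivalent to momentum conservation.

\medskip\noindent\emph{The relations (\ref{alg}) and (\ref{h}) imply (R).}
Since $L_\alpha S_\beta=qS_\beta L_\alpha$, the coefficients which contain no $G_\alpha$ vanish at once, and so does $[G_1,S_2]$. For instance $L_2B_1+qB_1L_2=\{L_2,L_1^\da\}S_1$. Up to a constant, (\ref{h}) says that
\begin{equation}\label{G}
(q-q^{-1})G_\alpha=q^{-1}L_\alpha^\da L_\alpha+L_\alpha L_\alpha^\da .
\end{equation}
With $\Delta=\mu(S_1^\da-S_2)$ we get
\begin{equation}\label{LG}
[L_2,G_1]=\frac{q^{-1}\Delta L_1-L_1\Delta}{q-q^{-1}}=\mu S_2L_1,\qquad
[G_2,L_1^\da]=\frac{q^{-1}L_2^\da\Delta-\Delta L_2^\da}{q-q^{-1}}=\mu B_2 ,
\end{equation}
and the mirror formulas. Put $Y=\mu(B_2L_1-B_1L_2)$. These formulas give $[G_2,L_1^\da L_1]=Y$ and $[G_2,L_1L_1^\da]=\mu(L_1L_2^\da S_2-S_1L_2L_1^\da)=-qY$. Hence
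\begin{equation}\label{GG}
[G_1,G_2]=\mu(B_2L_1-B_1L_2),
\end{equation}
which completes (R).

\medskip\noindent\emph{The system (R) implies stability, (\ref{alg}) and (\ref{h}).}
It contains (\ref{GG}), the relation $[L_2,G_1]=\mu S_2L_1$ and its mirror. We draw two consequences.

(a) Fix a sign and $\lambda$, and let $Z$ be the space of $w\in V_n$ with $L_1w=L_2w=0$ and $(h_2\pm h_1)w=\lambda w$. For $w\in Z$ the relations give $L_2h_1w=L_1h_2w=0$. By the eigenvalue equation, both $L_\alpha$ annihilate $h_1w$ and $h_2w$. Then (\ref{GG}) gives $[h_1,h_2]w=0$. So $Z$ is invariant under $h_1$ and $h_2$. By (\ref{rad}) it is zero for $n\ge1$, and $A$ is stable.

(b) Let $Z\subset V_n$, $n\geq1$, be an eigenspace of $G_1$ with imaginary eigenvalue $\lambda$, so that $L_1Z=0$. For $w\in Z$ and $w'=G_2w$ we have
\[
L_1w'=\mu S_1L_2w,\qquad (G_1-\lambda)w'=-\mu B_1L_2w=-L_1^\da L_1w' .
\]
The real part of the scalar product with $w'$ gives $\frac12\|L_1w'\|^2=\|L_1w'\|^2$. Hence $L_1w'=0$, $L_2w=0$ and $w'\in Z$. Thus $Z$ is invariant under $h$, and $Z=0$ by (\ref{rad}). So $G_1$, and likewise $G_2$, has no imaginary eigenvalue for $n\geq1$.

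It follows that $L_1^\da$ and $G_1$ generate $V$ from $|0\ra$. Otherwise the lowest graded piece of the orthogonal complement would be annihilated by $L_1$ and invariant under $h_1$, contrary to (b). The same holds for $L_2^\da$ and $G_2$.

By (R), $S_2q^{-n}$ commutes with $L_1^\da$ and $G_1$, so it is a scalar. The same is true of $S_1q^{-n}$. The rest of (\ref{alg}) is then read off from (\ref{I}) and (\ref{II}). Let $G'_\alpha$ be the operators given by (\ref{h}), which satisfy (R) as well. The difference $\delta_1=G_1-G_1'$ is antihermitian and commutes with $L_2$, hence with $L_2^\da$ and $G_2'$. The mirror statement holds for $\delta_2=G_2-G_2'$, and then (\ref{GG}) gives $[\delta_1,\delta_2]=0$. So $\delta_1$ commutes with $L_2^\da$ and $G_2$ and annihilates $|0\ra$. Therefore $\delta_1=0$, and similarly $\delta_2=0$.

\medskip\noindent\emph{The system (R) implies momentum conservation.}
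Since $A$ is stable, $\Omega_\pm$ are unitary. Take $\Phi\in\mc D^0$ and $\Psi(s)=U(s)\Omega_-\Phi$. The state $J(s+c)\Psi(s)$ vanishes for large negative $s$, hence for all $s<-c$ by (\ref{spect}). Thus $J_2\Psi(-c)=0$, and (\ref{I}) gives $J_1\Psi(-c)=0$. By (\ref{spect}) again, $J(s+c)\Psi(s)=0$ for $s>-c$. As $c$ is arbitrary, $\Psi(s)\in\mc D$.

Now (\ref{II}) and its mirror give $C_2K_1\Psi=C_1K_2\Psi=0$. The difference $(K_2-K_1)\Psi=\pa_s\Psi$ satisfies both jump conditions, so each $K_\alpha\Psi$ does. By (\ref{III}),
\begin{equation}\label{Kflow}
\pa_sK_\alpha\Psi=K_\alpha(K_2-K_1)\Psi=(K_2-K_1)K_\alpha\Psi .
\end{equation}
Hence $K_\alpha\Psi(s)$ is a flow. It equals $U^0(s)K_\alpha^0\Phi$ for large negative $s$, so that $K_\alpha\Omega_-\Phi=\Omega_-K_\alpha^0\Phi$. The argument for $\Omega_+$ starts from large positive $s$ and is otherwise the same.

Thus $H$ and $P$ are essentially self-adjoint on $\Omega_\pm\mc D^0$. Being symmetric on the larger domain $\mc D$, they have the same closures there, and the closure of $H$ commutes with $U(s)$ by (\ref{Om}).

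\medskip\noindent\emph{Momentum conservation implies (R).}
Let $\hat H$ be a self-adjoint extension of $H$ commuting with $U(s)$. Let $Z$ be the space of $w\in V_n$, $n\geq1$, with $L_1w=L_2w=0$ and $pw=\lambda w$. Such a $w$, with no particles in the bulk, lies in $\mc D$ and satisfies $U(s)w=e^{-i\lambda s}w$ and $\hat Hw=hw$. So $U(s)hw=e^{-i\lambda s}hw$. The component $r=0$ of this equation gives $Ahw=-i\lambda hw$, that is, $hw\in Z$. By (\ref{rad}), $Z=0$. Hence $A$ is stable and $\Omega_-$ is unitary.

Let $\Phi\in\mc D^0$ and $\Psi(s)=U(s)\Omega_-\Phi$. The elements of $\mc D^0$ supported away from the planes $x_j=0$ belong to $\mc D$, and $H=H^0$ on them. Starting from large negative $s$, we find that $\Psi(s)$ is in the domain of $\hat H$ and that
\begin{equation}\label{nec}
\hat H\Psi(s)=U(s)\Omega_-H^0\Phi .
\end{equation}
For $\Phi'$ among the same elements, $\la H^0\Phi',\Psi(s)\ra$ is continuous in the $L^2$ norm of $\Phi'$. Its boundary terms at $x_j=x_l$ must vanish, so the top component of $\Psi(s)$ obeys (\ref{cross}).

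The flow $J(s+c)\Psi(s)$, $s>-c$, therefore has no top component. Its norm is constant and tends to zero by (\ref{decay}), so it vanishes. For $s<-c$ it vanishes as before. Hence $\Psi(s)\in\mc D$. By (\ref{nec}), $H\Psi(s)$ is a flow. So is $\pa_s\Psi(s)$, and therefore each $K_\alpha\Psi(s)$ is a flow. It follows that the left sides of (\ref{I}), (\ref{II}), its mirror and (\ref{III}) vanish on $\Omega_-\mc D^0$.

On the right sides we make the invertible triangular substitution
\[
u_1=S_1^\da(\psi_1^--L_1),\qquad u_2=\psi_2^-,\qquad u_1u_2=-S_1^\da(\psi_2^-\psi_1^-+L_1\psi_2^-),
\]
and move the fields through $\Omega_-$ by (\ref{left}). The quadruples $(\Phi,\psi_1^-\Phi,\psi_2^-\Phi,\psi_2^-\psi_1^-\Phi)$ with $\Phi\in\mc D^0$ are dense in $\mc F_N\oplus\mc F_{N-1}\oplus\mc F_{N-1}\oplus\mc F_{N-2}$. To see this, take a smooth function supported away from the planes $x_j=0$, add at most one particle of each type in a bump of height one at the origin, and apply $\Gamma$. As the bump shrinks, exactly one entry of the quadruple survives, and it ranges over a dense set. Since $\Omega_-$ is unitary, the four coefficients in each identity vanish separately. This is (R).

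\medskip
We have proved the following.

\begin{theorem}\label{T1}
The modified momentum is conserved if and only if (\ref{alg}) and (\ref{h}) hold. In that case $H$ and $P$ are essentially self-adjoint on $\mc D$ for every $N$, the operators $\Omega_\pm:\mc F_N\to\mc H_N$ are unitary, and the closures satisfy
\[
H=\Omega_\pm H^0\Omega_\pm^\da,\qquad P=\Omega_\pm P^0\Omega_\pm^\da .
\]
\end{theorem}

In particular, the jump conditions determine the defect energy and momentum.

\section{Explicit Defects}\label{sec:ex}

Put $\eta=(\pi-\gamma)/2$. A constant phase rotation of the fields on $x>0$ makes $s_1=s_2=e^{i\phi}$. In terms of $\tilde L_2=(-1)^nL_2$, the relations (\ref{alg}) become
\begin{equation}\label{chev}
[\tilde L_2,L_1]=0,\qquad[\tilde L_2,L_1^\da]=m\sin(\phi+2n\eta).
\end{equation}
With their adjoints, and up to normalization, these are the Chevalley relations of the quantum loop algebra of $sl_2$ with parameter $e^{i\eta}$, without the Serre relations. This agrees with the algebra found perturbatively in \cite{BR}.

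Suppose that $V_n=\mathbb C|n\ra$ for $0\le n\le d$, with $d\geq1$. Since $L_\alpha^\da$ and $G_\alpha$ generate $V$, neither $L_\alpha$ annihilates an excited state. With suitable phases of the $|n\ra$, the first relation in (\ref{chev}) gives
\begin{equation}
L_1|n\ra=\ell_n|n-1\ra,\qquad \tilde L_2=aL_1,\qquad \ell_1,\dots,\ell_d>0,\qquad a\neq0 .
\end{equation}
The second becomes $a(\ell_{n+1}^2-\ell_n^2)=m\sin(\phi+2n\eta)$, with $\ell_0=\ell_{d+1}=0$. So $a$ is real and
\begin{equation}\label{ladder}
\ell_n^2=\frac ma\,\frac{\sin(n\eta)\,\sin(\phi+(n-1)\eta)}{\sin\eta},\qquad \sin((d+1)\eta)\,\sin(\phi+d\eta)=0 .
\end{equation}
The solutions of (\ref{ladder}) with $\ell_1^2,\dots,\ell_d^2>0$ are therefore all the momentum conserving defects with non-degenerate levels. They include $\phi=\pi-d\eta$, $a>0$, whenever $d\eta<\pi$.

For $d=1$ we have $\sin2\eta=\sin\gamma\ne0$, so $\phi=\pi-\eta$ up to the phase rotation. There is thus exactly one two-state defect for each $a>0$. Choosing now $s_2=1$, it reads
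\begin{gather}
L_1=X,\qquad L_2=-iae^{-i\gamma/2}X,\qquad S_1=-q^{n-1},\qquad S_2=q^n,\nonumber\\
X^2=0,\qquad\{X,X^\da\}=\frac ma\cos\frac\gamma2,\qquad h_1=\frac m{2a}\sin\frac\gamma2\;n,\qquad h_2=\frac {ma}2\sin\frac\gamma2\;n .\label{two}
\end{gather}
The equation of motion of $X$ is found by integrating $i\la H\Psi',X\Psi\ra-i\la\Psi',XH\Psi\ra$ by parts as in (\ref{green}). In normal ordered form,
\begin{equation}\label{Xdot}
\pa_tX=-\frac m2e^{i\gamma/2}(a+a^{-1})X-\sum_\alpha\{X,L_\alpha^\da\}S_\alpha u_\alpha+(q-1)\sum_\alpha u_\alpha^\da u_\alpha X .
\end{equation}

To compare with the classical theory, set $\gamma=\hbar g/2$, rescale $\psi_\alpha$ and $X$ by $\hbar^{-1/2}$, and let $\hbar\to0$ in the coefficients of the normal ordered equations. Since $q^n=1+(q-1)n$, (\ref{jump}) and (\ref{Xdot}) become
\begin{gather*}
X=\psi_1^++\psi_1^--\frac{iag}{2m}X^\da X\psi_1^+,\qquad
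\psi_2^+-\psi_2^-=-iaX-\frac{iag}{2m}X^\da X\psi_2^-,\\
\pa_tX=-\frac m2(a+a^{-1})X+\frac mau_1-imu_2-\frac g2X^\da X(iu_1+au_2)-\frac{ig}2(u_1^\da u_1+u_2^\da u_2)X .
\end{gather*}
These are the defect conditions of \cite{AGYZ}, with $\psi^{(1)}=\psi^-$ and $\psi^{(2)}=\psi^+$, once the cubic terms and the equation for $\pa_tX$ are expressed through the incoming fields.

Further solutions come from fusion, which is the coproduct of the algebra. For two solutions $V',V''$ we define, on their graded tensor product,
\begin{equation}\label{fus}
S_\alpha=S_\alpha'S_\alpha'',\qquad L_1=L_1'+S_1'L_1'',\qquad L_2=L_2''+S_2''L_2' .
\end{equation}
In both anticommutators of (\ref{alg}) the mixed terms cancel. What remains is $\{L_1,L_2\}=0$ and $\{L_2,L_1^\da\}=S_1'^\da\Delta''+S_2''\Delta'=\Delta$. Formula (\ref{G}) gives
\[
G_2=G_2'+G_2''-L_2''^\da S_2''L_2' .
\]
This is triangular, so it has no imaginary eigenvalue for $n\geq1$. The invariance shown in (a) did not use (\ref{rad}), and it would produce such an eigenvalue if (\ref{rad}) failed. Hence (\ref{rad}) holds for the fused defect. In particular, Theorem \ref{T1} applies to any number of fused copies of (\ref{two}) with arbitrary parameters.

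\section{Higher Conserved Quantities}

From now on the defect conserves momentum. For real $z\neq0$ put
\begin{equation}
E(z)=\frac m2(z+z^{-1}),\qquad k(z)=\frac m2(z-z^{-1}),\qquad \chi(z)=\binom1z .
\end{equation}
The bulk Bethe functions \cite{BT} are given for $x_1>\dots>x_N$ by
\begin{equation}\label{bethe}
\Phi_z=\sum_{\sigma}{\rm sgn}\,\sigma\prod_{j<l}(qz_{\sigma j}+z_{\sigma l})\bigotimes_{j=1}^N\chi(z_{\sigma j})\,e^{ik_{\sigma j}x_j},\qquad k_j=k(z_j),
\end{equation}
where $\sigma$ runs over permutations. They obey (\ref{cross}) and have energy $E=\sum_jE(z_j)$.

The \emph{transmission operator} $\sS=\Omega_+^\da\Omega_-$ is unitary on $\mc F_N$, and it commutes with $H^0$ and $U^0(s)$ by Theorem \ref{T1}. The value of $\sS\Phi$ at $(x_j)$ is the top component of $U(s)\Omega_-\Phi$ at $(x_j+s)$, for any $s$ with all $x_j+s>0$. Iterating (\ref{flow}), we find that for $x_1>\dots>x_N$ it is a finite sum of terms
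\begin{equation}\label{hist}
\pm\int\la0|W_f\,e^{(t_{f-1}-t_f)A}\,W_{f-1}\cdots e^{(t_1-t_2)A}\,W_1|0\ra\;\Phi(y_1,\dots,y_N).
\end{equation}
Here $t_1>\dots>t_f=x_N$ are the positions of the events that the defect meets as it sweeps the line from the right. Each $x_j$ is an event. It is either an emission, with $W=\Lambda_\alpha$, or a passage, with $W=R_\alpha$, in which case $x_j$ is also one of the $y_1>\dots>y_N$. The remaining $y$'s are absorptions, with $W=-\Lambda_\alpha^\da R_\alpha$, and are integrated over. In each case $\alpha$ is the spinor index of the particle concerned. The components of $\Omega_-\Phi$ are given by the same expression with the sweep stopped at the origin.

After an absorption the defect stays excited at least until the next $x_j$. Since $A$ is stable, (\ref{hist}) converges exponentially for bounded $\Phi$, with a bound uniform in $x$. We use it to define $\sS\Phi_z$ and $\Psi_z=\Omega_-\Phi_z$. Multiplying $\Phi_z$ by a smooth symmetric cutoff gives an element of $\mc D^0$. As the cutoff is removed, the integrals converge locally uniformly with their derivatives. Hence $\Psi_z$ obeys (\ref{cross}), (\ref{jump}) and $H\Psi_z=E\Psi_z$, $P\Psi_z=(\sum_jk_j)\Psi_z$, while $H^0\sS\Phi_z=E\,\sS\Phi_z$.

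For $N=1$ this forces $\sS\Phi_z=T(z)\Phi_z$ for some number $T(z)$. The component $w\in V_1$ of $\Psi_z$ is fixed by $K_2\Psi_z=-\mu z\Psi_z$ to be $w=s_2z(G_2+\mu z)^{-1}L_2^\da|0\ra$. The condition $C_2\Psi_z=0$ then gives
\begin{equation}\label{T}
T(z)=s_2\Big(1+\la0|L_2(G_2+\mu z)^{-1}L_2^\da|0\ra\Big)=s_2\,\frac{\det_{V_1}(\mu z-G_2^\da)}{\det_{V_1}(\mu z+G_2)} .
\end{equation}

For general $N$, consider the term $\sigma={\rm id}$ of (\ref{bethe}); the others differ by a relabelling. Put $\kappa_\nu=k_1+\dots+k_\nu$. Apart from a factor $e^{i\kappa_Nx_N}$, the plane wave replaces $A$ in (\ref{hist}) by $A+i\kappa_\nu$ on each stretch where exactly $\nu$ of the $y$'s have been met. If this stretch lies between $x_j$ and $x_{j+1}$, the defect is in $V_{\nu-j}$. So (\ref{hist}) is a sum of polynomials times
\begin{equation}\label{exps}
e^{i\kappa_Nx_N}\prod_{j<N}e^{(i\kappa_{\nu_j}+\lambda_j)(x_j-x_{j+1})}=\prod_je^{ik_j'x_j},\qquad
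k_j'=\kappa_{\nu_j}-\kappa_{\nu_{j-1}}-i(\lambda_j-\lambda_{j-1}).
\end{equation}
Here $0=\nu_0\le\nu_1\le\dots\le\nu_N=N$, $\nu_j\ge j$, and $\lambda_j$ is an eigenvalue of $A$ on $V_{\nu_j-j}$. An exponential can occur in a solution of $H^0\Phi=E\Phi$ only if, for some choice of signs,
\begin{equation}\label{disp}
\sum_j\pm\sqrt{k_j'^2+m^2}=\sum_jE(z_j).
\end{equation}

Suppose that $\nu_j-\nu_{j-1}\ge2$ for some $j$. Then two of the momenta enter the left side of (\ref{disp}) only through their sum. The difference of the two corresponding derivatives annihilates the left side but not the right side. So the algebraic condition (\ref{disp}) fails for almost all $z$, and these exponentials cancel in $\sS\Phi_z$.

The only other possibility is $\nu_j=j$ for all $j$. The defect is then empty just after each $x_j$. The $j$th incoming particle either passes at $x_j$, or is absorbed and emitted at $x_j$. In the second case, the coefficient of the exponential in question is obtained by extending the integral over the absorption point to $+\infty$. These are the two terms of the one-particle problem, so each spinor $\chi(z_j)$ is multiplied by $T(z_j)$. By continuity the result holds for all real non-zero $z_j$.

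Finally let $x_1>\dots>x_r>0>x_{r+1}>\dots>x_N$. By (\ref{left}), the top component of $\Psi_z$ is obtained by applying $\sS$ in the first $r$ variables. In (\ref{hist}) these variables stay positive, and there $\Phi_z$ is a linear combination of $r$-particle Bethe functions. This proves:

\begin{theorem}\label{T2}
For every momentum conserving defect and every $N$,
\[
\sS\,\Phi_z=\prod_{j=1}^NT(z_j)\,\Phi_z .
\]
The top component of the eigenfunction $\Psi_z$ is (\ref{bethe}) with the term $\sigma$ multiplied by $\prod_{j:\,x_j>0}T(z_{\sigma j})$. There is neither reflection nor diffraction.
\end{theorem}

The functions $\Phi_z$ with real $z$ do not describe bound states, so an operator identity on $\mc F_N$ needs a further argument. Let $\mc E\subset\mc F_N$ consist of the functions supported in $x_1,\dots,x_N>0$ which are finite sums of polynomials times exponentials for $x_1>\dots>x_N>0$. Square integrability means that the exponentials decay in $x_N$ and in each $x_j-x_{j+1}$. The translates of $\mc E$ span a dense subspace.

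The operator $\sS^\da$ is given by the analogue of (\ref{hist}) with the sweep from the left. For $F\in\mc E$, the function $\sS^\da F$ vanishes unless $x_N>0$, and each integral runs between consecutive points of $0<x_N<\dots<x_1$. So $\sS^\da F$ is again a square integrable exponential polynomial, and $\sS^\da\mc E\subset\mc E$. By dominated convergence and Theorem \ref{T2},
\begin{equation}\label{dual}
\la\sS^\da F,\Phi_z\ra=\prod_jT(z_j)\,\la F,\Phi_z\ra\qquad(F\in\mc E).
\end{equation}

We claim that $F\in\mc E$ is determined by the numbers $\la F,\Phi_z\ra$. Doing the integrals gives the rational function
\begin{equation}\label{sym}
\la F,\Phi_z\ra=\sum_\sigma{\rm sgn}\,\sigma\prod_{j<l}(qz_{\sigma j}+z_{\sigma l})\,\rho(z_{\sigma1},\dots,z_{\sigma N}),
\end{equation}
where $\rho$ is a linear combination of the monomials
\[
\prod_jz_j^{\epsilon_j}(\kappa_j-c_j)^{-n_j},\qquad\epsilon_j\in\{0,1\},\quad n_j\ge1,\quad c_j\in\mathbb C,
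\]
and its coefficients determine $F$. We show by induction on $N$, for arbitrary complex $c_j$, that the sum in (\ref{sym}) vanishes identically only if all the coefficients vanish. The case $N=0$ is trivial.

Suppose that the sum vanishes and that a value $c$ occurs as $c_1$. Let $n_1$ be the largest exponent that occurs with it, and collect the corresponding terms as $(k_1-c)^{-n_1}(\rho'+z_1\rho'')$. At $k_1=c$, the expressions $\rho'$ and $\rho''$ are combinations of the same kind in $z_2,\dots,z_N$, with shifted $c_j$. Let $\xi$ be a root of $k(\xi)=c$. For generic $z_2,\dots,z_N$, only the terms of (\ref{sym}) with $\sigma1=1$ are singular at $z_1=\xi$. They share the factor $\prod_{l>1}(qz_1+z_l)$, which does not vanish there. The leading pole and the induction hypothesis give $\rho'+\xi\rho''=0$, coefficient by coefficient.

If there are two distinct roots $\xi$, then $\rho'=\rho''=0$. If the root is double, the collected terms reduce to $(z_1-\xi)(k_1-c)^{-n_1}\rho''$. This has a pole of order $2n_1-1$, while all other terms have order at most $2n_1-2$. The same argument gives $\rho''=0$, and hence $\rho'=0$. Both cases contradict the choice of $c$, which proves the claim.

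Now let $\sS$ and $\sS'$ belong to any two momentum conserving defects. By (\ref{dual}) and the claim, $\sS^\da\sS'^\da=\sS'^\da\sS^\da$ on $\mc E$. By translation invariance and density, $\sS$ and $\sS'$ commute on $\mc F_N$. In the same way, $\sS$ is determined by the function $T$.

Let $\mathsf t(b)$ be the transmission operator of the defect (\ref{two}) with parameter $b>0$. By (\ref{T}), its transmission factor is
\begin{equation}
T_b(z)=\frac{z-be^{i\eta}}{z-be^{-i\eta}} .
\end{equation}
The $\mathsf t(b)$ commute with one another and with $H^0$, $P^0$ and $\sS$. Together with Theorem \ref{T1} this gives:

\begin{theorem}\label{T3}
The transmission operators of all momentum conserving defects commute, and each is determined by its one-particle factor $T(z)$. For any such defect, the unitary operators
\[
\mc T(b)=\Omega_-\mathsf t(b)\,\Omega_-^\da=\Omega_+\mathsf t(b)\,\Omega_+^\da,\qquad b>0,
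\]
commute with one another and with $H$ and $P$ on the whole of every $\mc H_N$. Their eigenvalue on $\Psi_z$ is $\prod_jT_b(z_j)$.
\end{theorem}

The equality of the two expressions shows that $\mc T(b)$ is a modified bulk charge. Between states with an empty defect and all particles on the same side, whichever side that is, it has the matrix elements of $\mathsf t(b)$. For small $b$,
\begin{equation}
\log\prod_jT_b(z_j)=-2i\sum_{l\ge1}\frac{\sin l\eta}{l}\,b^l\sum_jz_j^{-l},
\end{equation}
and the expansion at large $b$ gives the sums $\sum_jz_j^l$. The terms $l=1$ give the modified energy and momentum, and every $l>1$ with $\sin l\eta\neq0$ gives higher conserved quantities. The poles in $b$ of the eigenvalue determine all the real $z_j$.

\medskip
For this class of quantum defects, the momentum conservation law which \cite{AGYZ} offered as evidence of integrability is thus enough to prove it. We have not treated the Poisson brackets of the classical charges of \cite{Ag}, nor the theory built on the filled Dirac sea. The latter would be needed to compare (\ref{T}) with the soliton transmission matrices of \cite{KL,CZ}.

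\end{document}
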